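\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Pop}{\mathcal{P}_\hbar}
\newcommand{\op}{\mathrm{op}}

\begin{document}

\title{The Classical Limit of the Generalized Ehrenfest Theorem in Open Quantum Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
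We determine the classical limit of the population and coherent terms in the generalized Ehrenfest theorem, for the exact Lindblad evolution of Gaussian mixtures with anharmonic forces, friction and diffusion.
The population term converges, in the mean over time, to the dissipative Fokker--Planck rate averaged along the Hamiltonian flow generated by the phase-space density itself.
For one degree of freedom no assumption on this flow is needed. In any dimension we bound the error by a classical quantity, which vanishes for ergodic flows, for nondegenerate integrable flows, and for mixtures of the two.
An exactly solvable example shows that the averaging changes the heat at leading order, and a tunnelling example shows that convergence can fail at an individual time.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In a closed system the eigenvalues of the density matrix are constant, and the Ehrenfest theorem \cite{Ehrenfest} attributes every change of an expectation value to the motion of the eigenvectors. In an open system the eigenvalues move too. For $\rho=\sum_j\lambda_j|\psi_j\rangle\langle\psi_j|$ and a time-independent observable, the generalized Ehrenfest theorem of Vallejo \textit{et al.} \cite{Vallejo} reads
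\begin{equation}\label{eq:ehrenfest}
\frac{d\langle\hat O\rangle}{dt}=\sum_j\dot\lambda_j\langle\psi_j|\hat O|\psi_j\rangle+\frac i\hbar\langle[\hat\Omega,\hat O]\rangle ,
\end{equation}
where $\hat\Omega$ generates the rotation of the eigenbasis. We call the two contributions the population term and the coherent term. For $\hat O=\hat H$ they are the entropy-based heat and work of \cite{Alipour}.

A phase-space reading of \eqref{eq:ehrenfest} was recently proposed by Guo \cite{Guo}. Using the Gaussian mixtures of Hern\'andez, Ranard and Riedel \cite{HRR}, that work splits $d\langle\hat O\rangle/dt$ into a drift integral and a diffusion integral. For frictionless harmonic dynamics it interprets them as counterparts of the two terms in \eqref{eq:ehrenfest}. It does not identify the terms, since this needs the eigenvectors of the mixture. The correspondence theorems between Lindblad and Fokker--Planck evolution \cite{HRR,GZ,Li,Smith} do not identify them either. They compare states, whereas the split \eqref{eq:ehrenfest} is a discontinuous function of the state.

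There is a formal rule for such problems, familiar from the theory of adiabatic gauge potentials \cite{KSMP}: the diagonal part of an operator should become the time average of its symbol. The rule exchanges the limit $\hbar\to0$ with an infinite-time limit. It can be justified for ergodic flows, and for integrable ones under spectral assumptions \cite{Zelditch,Sunada}, but tunnelling between nearly degenerate levels makes it false in general. In our problem the operator to be diagonalized is produced by the dynamics, so we cannot impose assumptions on its spectrum.

In the present work we show that the evolution itself makes tunnelling rare. Let $f_t$ be the classical density, let $\mathcal Df_t$ be the friction and diffusion part of the Fokker--Planck equation, and let a bar denote the average along the Hamiltonian flow \emph{of the function $f_t$}. We prove that
\begin{equation}\label{eq:headline}
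\sum_j\dot\lambda_j\langle\psi_j|\hat O|\psi_j\rangle\ \longrightarrow\ \int O\;\overline{\mathcal Df_t}\;dz\qquad(\hbar\to0)
\end{equation}
in $L^1$ on compact intervals of positive times. The result concerns the exact quantum state, allows anharmonicity and friction, and covers unbounded observables such as the energy. For one degree of freedom it needs no hypothesis on the level sets of $f_t$. In higher dimensions it holds when these sets are made of Diophantine tori and one ergodic region per connected component, and in the remaining cases we bound the error. The diffusion integral of \cite{Guo} is the frictionless case of \eqref{eq:headline} with the bar omitted, and the omission matters at leading order.

The main new ingredient is a level-repulsion inequality for arbitrary twice differentiable curves of density matrices (Lemma~\ref{lem:repulsion}). The idea of excluding spectral coincidences by varying a parameter goes back to Hassell \cite{Hassell}, and was applied to mixed and KAM systems by Gomes \cite{Gomes} and by Gomes and Hassell \cite{GH}. Those arguments use information on how fast the eigenvalues move. Ours uses only the convexity of eigenvalue sums, so physical time can serve as the parameter.

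We fix the notation in Sec.~\ref{sec:framework}, and show in Sec.~\ref{sec:evolution} that Lindblad evolutions of Gaussian mixtures have the required regularity. The limit theorem is stated and proved in Sec.~\ref{sec:limit}. Two examples follow in Sec.~\ref{sec:examples}, and Sec.~\ref{sec:conclusion} describes what remains open.

\section{Theoretical Framework}
\label{sec:framework}

Write $z=(x,p)\in\R^{2d}$, $\langle z\rangle=(1+|z|^2)^{1/2}$ and $\{a,b\}=\nabla a\cdot\omega\nabla b$, with $\omega$ the standard symplectic matrix. Let $\Op$ be the Weyl quantization and put
\[
h=(2\pi\hbar)^d,\qquad \|Y\|^2=h\Tr Y^\dagger Y,\qquad \Lambda=1+|\hat x|^2+|\hat p|^2 .
\]
Then $\|\Op(a)\|=\|a\|_{L^2}$, and we identify Hilbert--Schmidt operators with their symbols. The operator norm is $\|\cdot\|_\op$. Throughout, $\hbar$ is small and constants are independent of $\hbar$.

The Schwartz space is $\Sch$, and $S(m)$ is the class of symbols all of whose derivatives are $O(m)$. We use the standard Weyl calculus \cite{DS,Zworski}. In particular, the Calder\'on--Vaillancourt theorem gives
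\begin{equation}\label{eq:CV}
\pm\Op(a)\le C\Lambda^n\qquad\text{for real $a$ in a bounded subset of }S(\langle z\rangle^{2n}).
\end{equation}

\begin{definition}\label{def:regular}
Let $J_0$ be a compact time interval. A family of density operators $\rho_\hbar(t)=h\Op(w_\hbar(t))$ is a \emph{regular path with limit} $f\in C^2(J_0;\Sch)$ if $\hbar^{-1/2}(w_\hbar-f)$ is bounded in $C^2(J_0;\Sch)$.
\end{definition}

Here $w_\hbar$ is the Wigner function, which need not be positive. The limit $f$ is nonnegative, because it is also the limit of the Husimi functions. We write
\[
A=\rho_\hbar/h=\Op(w_\hbar),\qquad B=\dot A,\qquad g=\partial_tf ,
\]
so that $\|B-g\|\to0$ uniformly in $t$.

At each fixed $t$ there are two skew-adjoint operators on $L^2(\R^{2d})$,
\begin{equation}
\X_\hbar Y=\frac i\hbar[A,Y],\qquad \X a=\{a,f_t\}.
\end{equation}
The second generates the Hamiltonian flow of $f_t$. This flow is complete and preserves $C_c^\infty$, which is therefore a core for $\X$. The Weyl calculus gives
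\begin{equation}\label{eq:core}
\X_\hbar a\to\X a\quad\text{in }\Sch,\qquad a\in C_c^\infty .
\end{equation}
Let $P_\hbar$ and $P$ be the orthogonal projections onto the kernels of $\X_\hbar$ and $\X$. By the ergodic theorem, $Pa=\bar a$ is the infinite-time average of $a$ along the flow of $f_t$. On the quantum side, $P_\hbar$ keeps the blocks of an operator within the eigenspaces of $\rho_\hbar$.

Choose an eigenbasis $\psi_j$ of $\rho_\hbar(t)$ that also diagonalizes $P_\hbar B$, and define
\begin{equation}\label{eq:pop}
\Pop[O](t)=h\Tr\big(\hat O\,P_\hbar B\big)=\sum_j\langle\psi_j|\dot\rho_\hbar|\psi_j\rangle\langle\psi_j|\hat O|\psi_j\rangle .
\end{equation}
If there is a differentiable eigenbasis, as assumed in \eqref{eq:ehrenfest}, then
$\langle\psi_k|\dot\rho|\psi_j\rangle=\dot\lambda_j\delta_{jk}+(\lambda_j-\lambda_k)\langle\psi_k|\dot\psi_j\rangle$, and \eqref{eq:pop} is exactly the population term. The definition also makes sense when there is no such basis. The coherent term is $d\langle\hat O\rangle/dt-\Pop[O]$.

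\section{Evolution of Gaussian Mixtures}
\label{sec:evolution}

We now check that the exact dynamics produces regular paths. Consider
\begin{equation}\label{eq:lindblad}
\dot\rho=-\frac i\hbar[\hat H,\rho]+\frac1\hbar\sum_k\Big(\hat L_k\rho\hat L_k^\dagger-\tfrac12\hat L_k^\dagger\hat L_k\rho-\tfrac12\rho\hat L_k^\dagger\hat L_k\Big).
\end{equation}
We assume that $H$ is real and smooth, with bounded derivatives of every order $\ge2$, and that the finitely many $L_k$ are linear in $z$, with complex coefficients that may depend on $\hbar$. The friction and diffusion matrices are defined by
\[
\Gamma_\hbar z=\operatorname{Im}\sum_kL_k\,\omega\nabla L_k^*,\qquad
D_\hbar=\hbar\operatorname{Re}\sum_k(\omega\nabla L_k)(\omega\nabla L_k^*)^{\mathsf T}.
\]
We assume $\Gamma_\hbar=\Gamma+O(\hbar)$ and $D_\hbar=D+O(\hbar)$. Lindblad operators independent of $\hbar$ give $D=0$, while a bath at fixed temperature gives $D\ne0$. The limiting Fokker--Planck equation is
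\begin{equation}\label{eq:FP}
\partial_tf=\mathcal L_0f=\{H,f\}+\mathcal Df,\qquad
\mathcal Df=-\nabla\cdot(\Gamma z f)+\tfrac12D^{ab}\partial_a\partial_bf .
\end{equation}
Let $\hat\tau_{\alpha,\sigma}$ be the Gaussian state with centroid $\alpha$ and covariance $\sigma$. The initial state is
\begin{equation}\label{eq:initial}
\rho_\hbar(0)=\int\hat\tau_{\alpha,\hbar\mathbb I/2}\,\mu(d\alpha),
\end{equation}
where $\mu$ is a fixed probability measure with finite moments of all orders.

\begin{proposition}\label{prop:regular}
Suppose that (a) $\mu$ has a Schwartz density, or (b) $D$ is positive definite. Then on every compact interval $J_0\subset(0,\infty)$ the solution of \eqref{eq:lindblad}, \eqref{eq:initial} is a regular path. Its limit solves \eqref{eq:FP} with initial value $\mu$.
\end{proposition}

Case (a) allows degenerate or vanishing diffusion, and case (b) allows a single coherent state. The proof combines commutator estimates of the kind used in \cite{GZ} with Nash's smoothing argument \cite{Nash}.

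\begin{proof}
\emph{Energy estimate.} The Wigner function solves $\partial_tw=\mathcal L_\hbar w=\mathcal M_\hbar w+\mathcal D_\hbar w$. Here $\mathcal D_\hbar$ is $\mathcal D$ with coefficients $\Gamma_\hbar,D_\hbar$, and $\mathcal M_\hbar$ is the skew-symmetric Weyl operator on $\R^{2d}$, with Planck constant one, whose symbol is
\[
m_\hbar(z,\zeta)=\frac i\hbar\Big[H\big(z+\tfrac\hbar2\omega\zeta\big)-H\big(z-\tfrac\hbar2\omega\zeta\big)\Big].
\]
Put $\|w\|_k^2=\sum_T\|Tw\|^2$, where $T$ runs over the monomials in $z$ and $\partial_z$ of degree at most $k$.

Every derivative of $m_\hbar$ of positive order is $O(\langle(z,\zeta)\rangle)$, so its quantization is bounded from $\|\cdot\|_1$ to $L^2$. The commutator $[T,\mathcal M_\hbar]$ is a finite sum of such operators composed with monomials of degree at most $k-1$. Also $[T,\mathcal D_\hbar]$ is a combination of monomials of degree at most $k$. Therefore
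\begin{equation}\label{eq:energy}
\frac d{dt}\|w\|_k^2\le C_k\|w\|_k^2-\sum_T\|D_\hbar^{1/2}\nabla Tw\|^2 .
\end{equation}
The unitary evolution and the Gaussian channel generated by $\mathcal D_\hbar$ each preserve $\Sch$, and by the same computation each increases $\|\cdot\|_k$ by at most a factor $e^{C_kt}$. The Trotter formula then shows that $w_\hbar(t)\in\Sch$, which justifies \eqref{eq:energy}. In case (a) the norms $\|w_\hbar(0)\|_k$ are bounded, so all $\|w_\hbar(t)\|_k$ are bounded on $J_0$.

\emph{Smoothing in case (b).} The adjoint of the generator \eqref{eq:lindblad} maps $\Lambda^n$ to an operator whose symbol is bounded in $S(\langle z\rangle^{2n})$, because the Moyal expansion with a polynomial terminates. By \eqref{eq:CV} and Gronwall's inequality, $\Tr\rho_\hbar(t)\Lambda^n\le C_n$ on bounded time intervals.

The Fourier transform of $w$ is $\Tr\rho\,e^{-i\zeta\cdot\hat z}$. Its derivatives are combinations of terms $\Tr(\rho Z_1e^{-i\zeta\cdot\hat z}Z_2)$ with monomials $Z_1,Z_2$ in $\hat z$, and are bounded by the Cauchy--Schwarz inequality. So the Fourier transform of $Tw$ is $O(\langle\zeta\rangle^k)$. Splitting at $|\zeta|=r\ge1$, we find for $y=\|w\|_k^2$ that
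\[
y\le Cr^{2k+2d}+r^{-2}\sum_T\|\nabla Tw\|^2 .
\]
Since $D_\hbar\ge c>0$, \eqref{eq:energy} gives $\dot y\le Cy-cr^2y+Cr^{2N}$ with $N=k+d+1$. Take $r^2=r_0/t$ with $r_0\ge\max(N/c,\max J_0)$. Then $\frac d{dt}(t^Ny)\le Ct^Ny+C$. As $t^Ny$ vanishes at $t=0$, $y$ is bounded on $J_0$ uniformly in $\hbar$.

\emph{Convergence.} By Taylor's formula, $m_\hbar-i\nabla H\cdot\omega\zeta$ is $O(\hbar^2)$ in $S(\langle(z,\zeta)\rangle^3)$. Hence
\begin{equation}\label{eq:gen}
\|(\mathcal L_\hbar-\mathcal L_0)a\|_k+\|(\mathcal L_\hbar-\mathcal L_0)^\dagger a\|_k\le C_k\hbar\|a\|_{k+3}.
\end{equation}
Let $f_t$ be the law of the diffusion process associated with \eqref{eq:FP}, started from $\mu$. For $a\in\Sch$ let $a_s=e^{s\mathcal L_0^\dagger}a$. The argument for \eqref{eq:energy} gives $\|a_s\|_k\le C\|a\|_k$, and Duhamel's formula reads
\[
\int(w_\hbar(t)-f_t)\,a=\int(w_\hbar(0)-\mu)\,a_t+\int_0^t\!\!\int w_\hbar(s)\,(\mathcal L_\hbar-\mathcal L_0)^\dagger a_{t-s}\,ds .
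\]
The first term is at most $C\hbar\sup|\nabla^2a_t|$. In the second we use $|\int w_\hbar b|\le C\|b\|_{d+1}$, which holds because the Fourier transform of $w_\hbar$ is bounded by one. Thus
\[
\Big|\int(w_\hbar(t)-f_t)\,a\Big|\le C\hbar\|a\|_{d+4}.
\]
It follows that $f_t$ inherits the Schwartz bounds of $w_\hbar(t)$ on $J_0$. Choosing $a=\sum_TT^\dagger T(w_\hbar(t)-f_t)$ gives $\|w_\hbar(t)-f_t\|_k^2\le C_k\hbar$. The time derivatives are $\mathcal L_\hbar^jw_\hbar$ and $\mathcal L_0^jf$, so they obey the same estimate by \eqref{eq:gen}.
\end{proof}

\section{Classical Limit of the Generalized Ehrenfest Theorem}
\label{sec:limit}

To state the result in all dimensions, we single out some invariant functions of the flow of $f_t$. A \emph{Diophantine torus} is a smooth embedded invariant Lagrangian torus on which the flow is smoothly conjugate to $\dot\theta=v$, where $|v\cdot k|\ge c|k|^{-\gamma}$ for some $c,\gamma>0$ and all $k\in\mathbb Z^d\setminus\{0\}$. Let $R_t$ be any measurable union of such tori. No uniformity among the tori is required.

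Let $V_t\subset\ker\X$ be the closed span of two kinds of functions:
\begin{itemize}
\item[(V1)] the functions $1_{\mathcal U}\,\varphi(f_t)$, where $\mathcal U$ is a connected component of $\{c_1<f_t<c_2\}$, $0<c_1<c_2$, and $\varphi\in C_c^\infty(c_1,c_2)$;
\item[(V2)] the invariant $L^2$ functions that vanish outside $R_t$.
\end{itemize}
The \emph{defect} is the classical quantity
\begin{equation}
\Delta(t)=\operatorname{dist}_{L^2}\big(\overline{\partial_tf},\,V_t\big).
\end{equation}

\begin{theorem}\label{thm:main}
Let $\rho_\hbar$ be a regular path on $J_0$ with limit $f$, and let $J$ be a compact interval in the interior of $J_0$. Put
\[
\mathcal E=\limsup_{\hbar\to0}\int_J\big\|P_\hbar\,\partial_tw_\hbar-\overline{\partial_tf}\,\big\|^2dt .
\]
\begin{itemize}
\item[(i)] If $d=1$, then $\mathcal E=0$.
\item[(ii)] For every $d$ we have $\mathcal E\le\int_J\Delta(t)^2dt$, understood as an upper integral.
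\item[(iii)] We have $\Delta(t)\le\|\partial_tf\|_{L^2(\R^{2d}\setminus R_t)}$. Moreover, $\Delta(t)=0$ under the following condition.
\begin{itemize}
\item[(M)] The critical points of $f_t$ in $\{f_t>0\}$ form a null set. For almost every $c>0$ and each connected component $\Sigma$ of $\{f_t=c\}$, the set $\Sigma\setminus R_t$ is null or ergodic for the Liouville measure.
\end{itemize}
\item[(iv)] If $\mathcal E=0$, then for every $n$ and every $O\in S(\langle z\rangle^n)$,
\[
\lim_{\hbar\to0}\int_J\Big|\Pop[O](t)-\int O\;\overline{\partial_tf}\;dz\Big|\,dt=0 .
\]
\end{itemize}
\end{theorem}

Condition (M) includes ergodic flows and integrable flows with a nondegenerate frequency map. It also includes mixed flows in which an ergodic sea surrounds a Cantor family of tori.

\begin{corollary}\label{cor:lindblad}
In the setting of Proposition~\ref{prop:regular}, suppose that $d=1$, or that (M) holds for almost every $t$. Then for $O\in S(\langle z\rangle^n)$, in $L^1_{\mathrm{loc}}(0,\infty)$,
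\begin{align}
\Pop[O]&\to\int O\;\overline{\mathcal Df}\,dz,\label{eq:poplimit}\\
\frac{d\langle\hat O\rangle}{dt}-\Pop[O]&\to\int f\,\{O,H\}\,dz+\int O\,\big(\mathcal Df-\overline{\mathcal Df}\big)\,dz.\label{eq:cohlimit}
\end{align}
In particular, the rates of entropy-based heat and work converge to $\int H\,\overline{\mathcal Df}\,dz$ and $\int H(\mathcal Df-\overline{\mathcal Df})\,dz$.
\end{corollary}

\begin{proof}
Let $\chi\in C_c^\infty$ equal one near the origin. Then $\{H,f\}$ is the $L^2$ limit of $\X(H\chi(\cdot/r))$ as $r\to\infty$, so its average vanishes and $\overline{\partial_tf}=\overline{\mathcal Df}$. Now apply Theorem~\ref{thm:main}, and use $d\langle\hat O\rangle/dt\to\int O\,\partial_tf$.
\end{proof}

Without friction, the diffusion integral of \cite{Guo}, with the choice $S_D=D$ made there, is $\frac12\int fD^{ab}\partial_a\partial_bO=\int O\,\mathcal Df$ in the limit. It agrees with \eqref{eq:poplimit} for all observables if and only if $\{f,\mathcal Df\}=0$. The remainder $\mathcal Df-\overline{\mathcal Df}$ is an $L^2$ limit of Poisson brackets $\{u,f\}$. It is the part of the dissipation that only rearranges the density by canonical transformations, and it belongs to the coherent term.

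The rest of this section proves Theorem~\ref{thm:main}.

\subsection{Level repulsion}

Let $a_j$ be the eigenvalues of $A(t)$. Let $N_\varepsilon$ be the projection that keeps those matrix elements $Y_{jk}$, in an eigenbasis of $A(t)$, for which $0<|a_j-a_k|\le\varepsilon$. The mean level spacing of $A$ is of order $h$. The next lemma says that levels much closer than this are, on average over time, only weakly coupled by $B$.

\begin{lemma}\label{lem:repulsion}
Let $0<h\le1$, and let $A(t)\ge0$, $t\in J_0$, be a $C^2$ curve of Hilbert--Schmidt operators with $h\Tr A=1$ and $\|\dot A\|,\|\ddot A\|\le M$. Then for all $\varepsilon>0$,
\begin{equation}\label{eq:repulsion}
\int_J\|N_\varepsilon\dot A\|^2dt\le C(\varepsilon/h)^{1/4},
\end{equation}
where $C$ depends only on $M$, $J$ and $J_0$.
\end{lemma}

\begin{proof}
The bound is trivial for $\varepsilon>h$, so let $\varepsilon\le h$. Fix an integer $n\ge1/h$. Number an eigenbasis so that $a_1\ge\dots\ge a_n$ are the $n$ largest eigenvalues, and put $c_j=\max(n+1-j,0)$.

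\emph{Pairs with an index at most $n$.} By Ky Fan's maximum principle \cite{Fan},
\[
\Phi(t):=\sum_jc_ja_j(t)=\max_W\Tr WA(t),
\]
where $W=\sum_{j\le n}c_j|e_j\rangle\langle e_j|$ and $(e_j)$ runs over orthonormal families. Each function $\Tr WA(t)$ has first and second derivatives bounded by $\ell=Mn^{3/2}h^{-1/2}$. So $\Phi$ is $\ell$-Lipschitz and $\Phi+\ell t^2/2$ is convex. Hence $\Phi$ has a second-order Taylor expansion at almost every $t$, and
\begin{equation}\label{eq:convex}
\int_J(\Phi''+\ell)\,dt\le(2+|J|)\,\ell .
\end{equation}

Fix such a $t$, and take the $e_j$ to be the eigenvectors of $A(t)$. Let $F$ be a finite set of pairs $j<k$ with $j\le n$ and $0<a_j-a_k\le\varepsilon$. Define an anti-Hermitian operator $Z$ of finite rank by $Z_{kj}=B_{kj}/(a_j-a_k)$ if $(j,k)$ or $(k,j)$ lies in $F$, and $Z_{kj}=0$ otherwise. The function
\[
\phi(s)=\Tr\big(e^{sZ}We^{-sZ}A(t+s)\big)
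\]
satisfies $\phi(s)\le\Phi(t+s)$, with equality at $s=0$. Therefore
\[
\Phi''(t)\ge\phi''(0)=\Tr W\ddot A+2\Tr\big([Z,W]B\big)+\Tr\big([Z,W][A,Z]\big).
\]
We have $[Z,W]_{kj}=(c_j-c_k)Z_{kj}$, and $[A,Z]_{jk}=-B_{jk}$ on the selected pairs. Since $c_j-c_k\ge1$ on $F$,
\[
\Phi''(t)+\ell\ge2\sum_{(j,k)\in F}\frac{c_j-c_k}{a_j-a_k}|B_{jk}|^2\ge\frac2\varepsilon\sum_{(j,k)\in F}|B_{jk}|^2 .
\]
Let $F$ exhaust all admissible pairs and use \eqref{eq:convex}. The matrix elements with $\min(j,k)\le n$ contribute to \eqref{eq:repulsion} at most
\begin{equation}\label{eq:head}
h\varepsilon(2+|J|)\ell=C\,(\varepsilon/h)(nh)^{3/2}.
\end{equation}

\emph{The remaining pairs.} Here we use positivity. Let $s_0=\operatorname{dist}(J,\partial J_0)$. For $0<s\le s_0$ we have $0\le A(t\pm s)=A\pm sB+Y_\pm$ with $\|Y_\pm\|\le Ms^2/2$. So every unit vector $e$ satisfies
\begin{equation}\label{eq:positivity}
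|\langle e|B|e\rangle|\le s^{-1}\big(\langle e|A|e\rangle+|\langle e|Y_+|e\rangle|+|\langle e|Y_-|e\rangle|\big).
\end{equation}
Let $E$ project onto the eigenvectors with $j>n$. Their eigenvalues are at most $1/(nh)$, so $\|EAE\|^2\le1/(nh)$. Apply \eqref{eq:positivity} to an eigenbasis of $EBE$ in the range of $E$, and take the $\ell^2$ norm. This gives
\[
\|EBE\|\le s^{-1}(nh)^{-1/2}+Ms .
\]
With $s=s_0(nh)^{-1/4}$ we get $\|EBE\|^2\le C(nh)^{-1/2}$. Add this to \eqref{eq:head}, and choose $n$ with $(h/\varepsilon)^{1/2}\le nh\le2(h/\varepsilon)^{1/2}$.
\end{proof}

The lemma lets us replace $P_\hbar$ by an average over a finite time. For $\eta>0$ put
\begin{equation}\label{eq:gauss}
\G_\eta Y=e^{\X_\hbar^2/\eta^2}Y=\int k_\eta(s)\,e^{isA/\hbar}Ye^{-isA/\hbar}ds,\qquad k_\eta(s)=\frac{\eta}{2\sqrt\pi}e^{-\eta^2s^2/4}.
\end{equation}
This multiplies $Y_{jk}$ by $\exp(-(a_j-a_k)^2/\eta^2\hbar^2)$. Hence
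\[
\|(\G_\eta-P_\hbar)B\|^2=\int_0^\infty4ue^{-2u^2}\|N_{u\eta\hbar}B\|^2du ,
\]
and Lemma~\ref{lem:repulsion} yields
\begin{equation}\label{eq:replace}
\int_J\|(\G_\eta-P_\hbar)B\|^2dt\le C\big(\eta\,\hbar^{1-d}\big)^{1/4}.
\end{equation}

\subsection{One degree of freedom}

For $d=1$ the right-hand side of \eqref{eq:replace} is independent of $\hbar$. Fix $\eta$ and $t$. The convergence \eqref{eq:core} on a core implies strong resolvent convergence, and so $\G_\eta\to e^{\X^2/\eta^2}$ strongly \cite[Theorems VIII.25 and VIII.20]{RS}. By \eqref{eq:replace} and dominated convergence,
\[
\mathcal E^{1/2}\le C\eta^{1/8}+\Big(\int_J\big\|(e^{\X^2/\eta^2}-P)g\big\|^2dt\Big)^{1/2}.
\]
By the spectral theorem and dominated convergence, the right-hand side tends to zero with $\eta$. This proves part (i).

\subsection{Several degrees of freedom}

Now take $\eta=\hbar^d$ and write $\G=\G_{\hbar^d}$. The right-hand side of \eqref{eq:replace} is then $O(\hbar^{1/4})$, and we have to control the average \eqref{eq:gauss} over times of order $\hbar^{-d}$. Throughout this subsection $t$ is fixed and $f=f_t$.

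Near a Diophantine torus $\mathcal T$ we use a standard reduction; see \cite{CdV}, \cite[Sec.~2]{HSV} and \cite[Sec.~5.2]{Gomes}. By Weinstein's theorem there are symplectic coordinates $(\theta,I)\in\mathbb T^d\times\R^d$ near $\mathcal T$ in which
\[
\mathcal T=\{I=0\},\qquad f=f|_{\mathcal T}+v\cdot I+O(|I|^2).
\]
The coordinate change is quantized by a uniformly bounded Fourier integral operator $U$. It maps Floquet-periodic functions of $\theta$, with phases fixed by the actions and Maslov indices of $\mathcal T$, into $L^2(\R^d)$. Microlocally in a fixed neighbourhood of the torus, and up to $O(\hbar^\infty)$, $U$ is unitary and $\Op(a)U=U\Op(\tilde a)$. Here $a$ is any bounded family in $S(1)$, and $\tilde a$ is $a$ written in the new coordinates, plus $O(\hbar)$ in $S(1)$.

The following lemma is a consequence of the quantum Birkhoff normal form \cite{CdV,HSV}. We include a proof because our symbols have no expansion in powers of $\hbar$.

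\begin{lemma}\label{lem:torus}
Let $|z_0\rangle$ be the coherent state at a point $z_0$ of a Diophantine torus $\mathcal T$. For $a\in C_c^\infty$, $\langle z_0|\G\Op(a)|z_0\rangle$ tends to the mean $\bar a(z_0)$ of $a$ over $\mathcal T$.
\end{lemma}

\begin{proof}
We first construct an operator $X$ such that
\begin{equation}\label{eq:X}
\|[A,X]\|_\op=O(\hbar^{d+2}),\qquad (X-1)|z_0\rangle\to0,\qquad\|\Op(c)X\|_\op\to0
\end{equation}
for each fixed $c\in S(1)$ that vanishes on $\mathcal T$.

Put $\delta=\hbar^{1/4}$ and $I=\delta\xi$. In the variables $(\theta,\xi)$ the Planck constant is $\delta^3$. Let $\mathfrak g$ be the space of $\hbar$-dependent symbols that are bounded in $S(1)$ in these variables. It is a Lie algebra under the Moyal bracket $\{\cdot,\cdot\}_*$, the symbol of $(i\delta^3)^{-1}[\cdot,\cdot]$. Since $w_\hbar=f+O(\delta^2)$, there is $q\in\mathfrak g$ with
\begin{equation}\label{eq:rescaled}
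\tilde w_\hbar=f|_{\mathcal T}+\delta\,(v\cdot\xi+\delta q)\qquad\text{for }|\xi|\le3 .
\end{equation}

We have $\{u,v\cdot\xi\}_*=v\cdot\partial_\theta u$ exactly. By the Diophantine condition, for every $q'\in\mathfrak g$ the equation $v\cdot\partial_\theta u=\langle q'\rangle_\theta-q'$ has a solution $u\in\mathfrak g$, where $\langle\cdot\rangle_\theta$ is the mean over $\theta$. Consider $v\cdot\xi+\epsilon q$ with a formal parameter $\epsilon$, and work modulo $\epsilon^{N+1}$. If the coefficient of $\epsilon^j$ is $q'$, the automorphism $\exp(\epsilon^j\{u,\cdot\}_*)$ replaces it by $\langle q'\rangle_\theta$ and leaves the lower orders unchanged. Doing this for $j=1,\dots,N$ gives an automorphism $\Psi$ such that $\Psi(v\cdot\xi+\epsilon q)$ depends only on $\xi$. It therefore commutes with every function of $\xi$.

Take $\chi\in C_c^\infty(\{|\xi|<1\})$ equal to one near zero. Let $b$ be $\Psi^{-1}\chi$, truncated at order $N$ and evaluated at $\epsilon=\delta$. Then, in $S(1)$,
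\[
b=\chi+O(\delta),\qquad\{v\cdot\xi+\delta q,\,b\}_*=O(\delta^{N+1}).
\]
The coefficients of $b$ are iterated brackets with $\chi$, so they are $O(\delta^\infty)$ on $|\xi|\ge1$. We may thus cut $b$ off to $|\xi|\le2$ without affecting these estimates. The difference of the two sides of \eqref{eq:rescaled} vanishes on $|\xi|\le3$ and has bounded derivatives of positive order, so its bracket with $b$ is $O(\delta^\infty)$.

Set $X=U\Op(b)U^\dagger$ with $N=4d+8$. The first property in \eqref{eq:X} follows. The third holds because $\tilde c=O(\delta)$, with all its $(\theta,\xi)$-derivatives, on $|\xi|\le3$. For the second, let $\psi=U^\dagger|z_0\rangle$. Let $e(I)$ be smooth, equal to $|I|^2$ near zero, positive elsewhere, and constant outside a small ball. As $e$ vanishes at $z_0$, we have $\langle\psi|e(\hat I)|\psi\rangle=O(\hbar)$. Since $|1-\chi(I/\delta)|^2\le C\delta^{-2}e(I)$, it follows that $(1-\Op(b))\psi=O(\delta)$. This proves \eqref{eq:X}.

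Commuting $X$ through the propagator, we obtain from \eqref{eq:X} that
\[
\big\|\Op(c)\,e^{-isA/\hbar}|z_0\rangle\big\|\le o(1)+C|s|\hbar^{d+1},
\]
with $o(1)$ independent of $s$. As $\int|s|k_\eta\,ds=O(\hbar^{-d})$, we get $\langle z_0|\G\Op(c)|z_0\rangle\to0$.

Finally, solve $v\cdot\partial_\theta u=a-\bar a(z_0)$ on $\mathcal T$, and extend $u$ to a function in $C_c^\infty$. Then $a=\bar a(z_0)+\X u+c$ with $c$ vanishing on $\mathcal T$. By \eqref{eq:core} we may replace $\X u$ by $\X_\hbar u$. An integration by parts in \eqref{eq:gauss} gives $\|\G\X_\hbar u\|_\op\le\|k_\eta'\|_{L^1}\|\Op(u)\|_\op\to0$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
The operators $\G$ on $L^2(\R^{2d})$ satisfy $0\le\G\le1$. Let $K$ be a weak operator limit along any sequence $\hbar\to0$, and let $\Pi$ be the orthogonal projection onto $V_t$. We claim that
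\begin{equation}\label{eq:sandwich}
K=PKP,\qquad K\ge\Pi .
\end{equation}
The operator $\G\X_\hbar$ has norm at most $\eta$. By \eqref{eq:core}, $K$ therefore vanishes on $\X C_c^\infty$, which is dense in $(\ker\X)^\perp$. This is the first claim. Since $K\ge0$, the second will follow if $Kb=b$ for all $b$ of types (V1) and (V2).

Let $b=1_{\mathcal U}\varphi(f)$. Choose $\chi\in C_c^\infty(\mathcal U)$ equal to one near the compact set $\mathcal U\cap f^{-1}(\supp\varphi)$, and put $Y=\Op(\chi)\varphi(A)$. The Weyl calculus gives $A^j\to f^j$ in $L^2$ for $j\ge1$, and $\|A\|_\op$ is bounded. Approximating $\varphi(s)/s$ uniformly by polynomials, we get $\varphi(A)\to\varphi(f)$, and hence $Y\to b$, in $L^2$.

The commutator $[A,\Op(\chi)]$ is microsupported in $\supp\nabla\chi$, where $f$ stays away from $\supp\varphi$. For $\lambda$ in a complex neighbourhood of $\supp\varphi$, the elliptic parametrix gives $[A,\Op(\chi)]=Z_\lambda(A-\lambda)+O(\hbar^N)$ in the norm $\|\cdot\|$, with $N$ arbitrary and $Z_\lambda$ holomorphic in $\lambda$. Insert this in the Helffer--Sj\"ostrand formula for $\varphi(A)$ \cite[Ch.~8]{DS}. The holomorphic term integrates to zero, so
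\[
[A,Y]=[A,\Op(\chi)]\varphi(A)=O(\hbar^\infty).
\]
Hence $\|(1-\G)Y\|\le\eta^{-1}\|\X_\hbar Y\|\to0$, and $Kb=b$.

Next let $a\in C_c^\infty$. The function $z\mapsto\langle z|\G\Op(a)|z\rangle$ is the convolution of $\G a$ with a Gaussian of covariance $\hbar\mathbb I/2$, so it converges weakly to $Ka$ along the sequence. It is uniformly bounded, and by Lemma~\ref{lem:torus} it converges to $\bar a$ at every point of $R_t$. Thus $Ka=Pa$ almost everywhere on $R_t$. For $b$ of type (V2) this gives $\langle Kb,a\rangle=\langle b,Pa\rangle=\langle b,a\rangle$. So $Kb=b$, and \eqref{eq:sandwich} is proved.

Since $\G^2\le\G$, we have along the sequence
\begin{align*}
\|\G g-Pg\|^2&\le\langle\G g,g\rangle-2\operatorname{Re}\langle\G g,Pg\rangle+\|Pg\|^2\\
&\to\langle(P-K)g,g\rangle\le\|(P-\Pi)g\|^2=\Delta(t)^2 .
\end{align*}
Every sequence $\hbar\to0$ has a subsequence along which $\G$ converges weakly. Therefore $\limsup_{\hbar\to0}\|\G g-Pg\|\le\Delta(t)$ for every $t$. These functions of $t$ are uniformly bounded, so Fatou's lemma and \eqref{eq:replace} give part (ii).
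\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
The set $R_t$ is invariant, so $1_{R_t}\bar g\in V_t$, and $\bar g-1_{R_t}\bar g=P\big((1-1_{R_t})g\big)$. This gives the stated bound.

Since $f\ge0$ and $\partial_t^2f$ is bounded, we have $|g|\le f/s+Cs$ for $0<s\le s_0$, and hence $|g|\le C\sqrt f$. As $f$ is invariant,
\begin{equation}\label{eq:sqrt}
|\bar g|\le C\sqrt f .
\end{equation}

Assume (M). By Sard's theorem and the coarea formula, $\{f>0\}$ is, up to a null set, a countable disjoint union of sets $\{c_1<f<c_2\}$ with $[c_1,c_2]\subset(0,\infty)$ free of critical values. Each component $\mathcal U$ of such a set meets each of its levels in one connected component. By ergodicity, $\bar g=\varphi(f)$ almost everywhere on $\mathcal U\setminus R_t$, for some bounded measurable $\varphi$. Then
\[
1_{\mathcal U}\bar g=1_{\mathcal U}\varphi(f)+1_{\mathcal U\cap R_t}\big(\bar g-\varphi(f)\big).
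\]
The first term is an $L^2$ limit of functions of type (V1), and the second is of type (V2). By \eqref{eq:sqrt}, $\bar g$ vanishes on $\{f=0\}$. Summing over $\mathcal U$ gives $\bar g\in V_t$.
\end{proof}

\subsection{Unbounded observables}

For $O\in C_c^\infty$, part (iv) follows from the Cauchy--Schwarz inequality. To include the energy we must control eigenvectors with small weight and large energy. We show that, for every $m\ge1$ and uniformly on $J$,
\begin{equation}\label{eq:tight}
h\sum_j|B_{jj}|\,y_j\le C_m,\qquad y_j=\langle\psi_j|\Lambda^m|\psi_j\rangle\ge1 .
\end{equation}
Letting $s\to0$ in \eqref{eq:positivity} shows that $B_{jj}=0$ when $a_j=0$. So the sums \eqref{eq:pop} and \eqref{eq:tight} run over the eigenvectors with $a_j>0$, which are Schwartz functions.

Let $S_l=\{j:2^l\le y_j<2^{l+1}\}$. For $j\in S_l$, at least half of the weight of $\psi_j$ lies in the spectral subspace $\Lambda^m\le2^{l+2}$, whose dimension is at most $C2^{ld}/h$. Thus $h|S_l|\le C2^{ld}$. By Jensen's inequality and Definition~\ref{def:regular},
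\[
h\sum_{j\in S_l}a_j\le2^{-l(d+4)}\Tr\rho_\hbar\Lambda^{m(d+4)}\le C2^{-l(d+4)} .
\]
Summing \eqref{eq:positivity} over $S_l$ and using the Cauchy--Schwarz inequality, we obtain
\[
h\sum_{j\in S_l}|B_{jj}|\le Cs^{-1}2^{-l(d+4)}+Cs\,2^{ld/2}.
\]
For $s=s_02^{-l(d+2)}$ this is at most $C2^{-2l}$. Multiplying by $2^{l+1}$ and summing over $l$ proves \eqref{eq:tight}.

It suffices to treat real $O\in S(\langle z\rangle^n)$. Take $2m\ge n+1$, and put $O_r=(1-\chi(z/r))O$ with $\chi\in C_c^\infty$ equal to one on the unit ball. The family $rO_r$, $r\ge1$, is bounded in $S(\langle z\rangle^{2m})$. So \eqref{eq:CV} and \eqref{eq:tight} give $|\Pop[O_r]|\le C/r$. By \eqref{eq:sqrt} we also have $|\int O_r\bar g|\le C/r$. Since $O-O_r\in C_c^\infty$, part (iv) follows by letting first $\hbar\to0$ and then $r\to\infty$. This completes the proof of Theorem~\ref{thm:main}.

\section{Examples: Momentum Diffusion and Tunnelling}
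\label{sec:examples}

\subsection{The free particle}

For a Gaussian state with $d=1$ and quadratic $H$, the population term can be computed at every $\hbar$. Put $\nu=\sqrt{\det\sigma}>\hbar/2$. The state $\hat\tau_{\alpha,\sigma}$ is a displaced and squeezed thermal state, with simple eigenvalues that depend only on $\nu$. Changes of $\alpha$ and of $\sigma/\nu$ are unitary, while a change of $\nu$ alone leaves the eigenvectors fixed. The covariance obeys $\dot\sigma=(F+\Gamma_\hbar)\sigma+\sigma(F+\Gamma_\hbar)^{\mathsf T}+D_\hbar$, where $F=\omega\nabla^2H$ is traceless. Using $\partial_{\sigma^{ab}}\hat\tau=\frac12\partial_{\alpha^a}\partial_{\alpha^b}\hat\tau$, we find
\begin{equation}\label{eq:gaussian}
\Pop[O]=\frac{\dot\nu}{2\nu}\,\sigma^{ab}\partial_{\alpha^a}\partial_{\alpha^b}\langle\hat O\rangle,\qquad
\frac{\dot\nu}\nu=\Tr\Gamma_\hbar+\tfrac12\Tr(\sigma^{-1}D_\hbar).
\end{equation}
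Without friction, the diffusion matrix is thus replaced by $\frac12\Tr(\sigma^{-1}D_\hbar)\,\sigma$. This is its average over the linear symplectic flow that preserves $\sigma$, in agreement with \eqref{eq:poplimit}.

The example of \cite{Guo} has $H=p^2/2m$, $L=\sqrt{2\lambda}\,x$ and $\sigma(0)=\hbar\mathbb I/2$. Then $D_\hbar=\operatorname{diag}(0,2\hbar\lambda)$ and
\[
\sigma^{pp}=\frac\hbar2+2\hbar\lambda t,\qquad
\sigma^{xp}=\frac{\hbar t}{2m}+\frac{\hbar\lambda t^2}m,\qquad
\sigma^{xx}=\frac\hbar2+\frac{\hbar t^2}{2m^2}+\frac{2\hbar\lambda t^3}{3m^2}.
\]
The diffusion integral equals $\hbar\lambda/m$ for the energy and vanishes for $x^2$. Equation \eqref{eq:gaussian} gives instead
\begin{equation}
\Pop[H]=\frac{\hbar\lambda}m\cdot\frac{\sigma^{xx}\sigma^{pp}}{2\det\sigma},\qquad
\Pop[x^2]=\hbar\lambda\,\frac{(\sigma^{xx})^2}{\det\sigma}.
\end{equation}
The factor multiplying $\hbar\lambda/m$ tends to $1/2$ as $t\to0$. Since $\det\sigma\sim\hbar^2\lambda^2t^4/3m^2$, it tends to $2$ as $t\to\infty$. The entropy-based work rate therefore changes sign, from $\hbar\lambda/2m$ to $-\hbar\lambda/m$. For $x^2$, the population term accounts for two thirds of the total growth rate at late times.

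\subsection{Two symmetric wave packets}

The integration over time in Theorem~\ref{thm:main} cannot be dropped. Let $d=1$ and $\rho_\pm=\hat\tau_{\pm\alpha,\mathbb I}$ with $\alpha=(2,0)$, and let $f_\pm$ be their Wigner functions. The state $\rho_0=(\rho_++\rho_-)/2$ is injective and commutes with the projection $E_+$ onto even functions. Put
\[
\rho_\hbar(t)=\frac{\rho_0+\epsilon E_+\rho_0+t(\rho_+-\rho_-)}{1+\epsilon\Tr E_+\rho_0},\qquad|t|\le\tfrac14 .
\]
At $t=0$ the term with $\epsilon$ multiplies the even eigenvalues by $1+\epsilon$ relative to the odd ones. We choose $\epsilon\in(0,e^{-1/\hbar})$ so that no even eigenvalue equals an odd one, which excludes only countably many values. The Schwartz seminorms of the Wigner function of $E_+\rho_0$ grow at most polynomially in $1/\hbar$. So this is a regular path, with limit $f_t=(\frac12+t)f_++(\frac12-t)f_-$.

At $t=0$ every eigenspace has a definite parity, and $\dot\rho_\hbar$ anticommutes with parity. Hence $P_\hbar B=0$ for every $\hbar$. On the other hand, $f_0$ has a nondegenerate maximum in the half-plane $x>0$, where $g=f_+-f_->0$. So $\bar g>0$ on the small orbits around this maximum, and the classical formula fails at $t=0$. By Theorem~\ref{thm:main}, the set of times at which such a failure occurs has measure tending to zero with $\hbar$.

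\section{Conclusion}
\label{sec:conclusion}

We have identified the classical limits of both terms in the generalized Ehrenfest theorem, for anharmonic Lindblad dynamics with friction and diffusion. The populations respond only to the average of the dissipative rate along the Hamiltonian flow of the density. The rest of the dissipation rotates the eigenbasis, and for the energy it counts as work. Level repulsion is what allows the classical limit to be exchanged with the diagonalization of the state.

The theorem concerns fixed time intervals and gives no rate of convergence. It requires a smooth limiting density, so it does not cover a single coherent state in an anharmonic potential when the diffusion vanishes with $\hbar$. Nonlinear Lindblad operators are covered whenever they produce a regular path, but we have verified this only for linear ones. Finally, for $d\ge2$ the defect $\Delta$ may be positive, for instance when several chaotic regions share one connected level set. In that case we have only the bound of Theorem~\ref{thm:main}(ii), and the validity of \eqref{eq:headline} remains open.

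\end{document}
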